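\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\e}{\epsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bTheta}{\boldsymbol{\Theta}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mR}{\mathcal{R}}

\title{A short proof that non-local competition slows down the cane toads front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
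Calvez, Henderson, Mirrahimi and Turanova proved that the front of the non-local cane toads equation lies, in a weak sense, at $\alpha^* t^{3/2}$, where $\alpha^*\approx 1.315$ is smaller than the constant $4/3$ of the linearized equation. We give a short, self-contained proof of this theorem and of their formula for $\alpha^*$. The upper bound follows from a supersolution that is the minimum of two exponentials. The lower bound follows from a differential inequality for an average of the logarithm of the solution. Both rest on one explicit trajectory. The proof uses neither viscosity solutions nor any existence or regularity theory for minimizers.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

When mobility is inherited and can mutate, the most mobile individuals gather at the edge of an invasion, and the invasion accelerates. A model for this effect, introduced in \cite{BCMV}, is the cane toads equation
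\begin{equation}\label{eq:toads}
\begin{cases}
f_t=\theta f_{xx}+f_{\theta\theta}+f(1-\rho) & \text{for } t>0,\ x\in\R,\ \theta>1,\\
f_\theta=0 & \text{for } t>0,\ x\in\R,\ \theta=1.
\end{cases}
\end{equation}
Here $\theta$ is the mobility, and competition acts through the total density $\rho(t,x)=\int_1^\infty f(t,x,\theta)\,d\theta$. We assume that, for some $C_0\geq1$, the initial datum satisfies
\begin{equation}\label{eq:data}
C_0^{-1}\1_{(-\infty,-C_0)\times(1,1+C_0^{-1})}\leq f_0\leq C_0\1_{(-\infty,C_0)\times(1,1+C_0)}.
\end{equation}

\subsection*{Super-linear spreading}

The linearization of \eqref{eq:toads} spreads like $(4/3)t^{3/2}$. This was predicted in \cite{BCM+}, and the same rate was proved for the equation with local competition $f(1-f)$ in \cite{BMR,BHR}. For \eqref{eq:toads}, which has no comparison principle, Bouin, Henderson and Ryzhik \cite{BHR} obtained the order $t^{3/2}$ with constants that do not match. Calvez, Henderson, Mirrahimi and Turanova \cite{CHMT} then identified the constant and found that it is strictly less than $4/3$. Our purpose is to give a simpler proof of their result.

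\subsection*{Variational definition of the critical value $\alpha^*$}

Let $\mA(x,\theta)$ be the set of absolutely continuous paths $(\bx,\btheta):[0,1]\to\R\times[0,\infty)$ from $(0,0)$ to $(x,\theta)$. The action of a path is
\[
J[\bx,\btheta]=\int_0^1\left(\frac{\dot\bx^2}{4\btheta}+\frac{\dot\btheta^2}{4}\right)dt.
\]
Where $\btheta=0$, the first term is $0$ if $\dot\bx=0$ and $+\infty$ otherwise. As in \cite{CHMT}, set
\[
U_\alpha(x,\theta)=\inf_{(\bx,\btheta)\in\mA(x,\theta)}\left(J[\bx,\btheta]-1+\int_0^1\1_{\{\bx(t)<\alpha t^{3/2}\}}\,dt\right)
\]
and
\begin{equation}\label{eq:alphadef}
\alpha^*=\sup\Big\{\alpha\in[0,4/3]:\ \min_\theta U_\alpha(\alpha,\theta)\leq0\Big\}.
\end{equation}

\subsection*{The rate of acceleration}

The position of the front is measured by
\[
\underline X_{1/2}(t)=\inf\{x:\rho(t,x)\leq1/2\}\quad\text{and}\quad\overline X_\delta(t)=\sup\{x:\rho(t,x)\geq\delta\}.
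\]

\begin{theorem}\label{thm:propagation}
Let $f$ solve \eqref{eq:toads}--\eqref{eq:data}. Then
\begin{equation}\label{eq:upper}
\liminf_{t\to\infty}\frac{\underline X_{1/2}(t)}{t^{3/2}}\leq\alpha^*,
\end{equation}
and, for every $\delta\in(0,1)$,
\begin{equation}\label{eq:lower}
\limsup_{t\to\infty}\frac{\overline X_\delta(t)}{t^{3/2}}\geq(1-\delta)^{3/4}\alpha^*.
\end{equation}
\end{theorem}

In particular, given $\e>0$, the left side of \eqref{eq:lower} is at least $\alpha^*-\e$ for $\delta$ small. This is the form in which the theorem is stated in \cite{CHMT}.

\subsection*{Explicit value of $\alpha^*$}

Write $\Xi_0$ for the largest zero of the Airy function $\Ai$, and let
\[
\mR(\xi)=-\frac{\Ai'(\xi)}{\Ai(\xi)}\quad(\xi>\Xi_0),\qquad
V(\tau)=\left[\frac{(1-\tau)^{1/2}(2+\tau)}{2(1+\tau)^{3/2}}\right]^{1/3}\quad(0<\tau<1).
\]
The second theorem collects the other main results of \cite{CHMT}.

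\begin{theorem}\label{thm:alpha}
The constant $\alpha^*$ is well defined and $5/4<\alpha^*<4/3$. Moreover:
\begin{enumerate}[(i)]
\item For $0<\alpha\leq4/3$,
\[
1+\min_\theta U_\alpha(\alpha,\theta)=\left(\frac{\alpha}{\alpha^*}\right)^{4/3}=\left(\frac{3\alpha}{4}\right)^{4/3}\Big(1+\min_\theta U_{4/3}(4/3,\theta)\Big).
\]
\item Exactly one $\tau_0\in(0,1)$ satisfies
\begin{equation}\label{eq:tau}
V(\tau_0)^2=\mR\left(V(\tau_0)^4-\frac{\tau_0V(\tau_0)}{(1-\tau_0^2)^{1/2}}\right)
\end{equation}
with the argument of $\mR$ larger than $\Xi_0$, and $\alpha^*$ is equal to
\begin{equation}\label{eq:alpha0}
\alpha_0:=\frac43\left[\left(\frac{2(1-\tau_0)}{2+\tau_0}\right)^{1/3}\frac{2(1+\tau_0)^2}{2+3\tau_0-\tau_0^2}\right]^{3/4}.
\end{equation}
\end{enumerate}
\end{theorem}

Numerically, $\tau_0\approx0.673$ and $\alpha^*\approx1.315$. These values play no role in the proofs.

\subsection*{Earlier work and sources of the method}

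The only earlier proof that we know is that of \cite{CHMT}. Its upper bound passes to a Hamilton--Jacobi equation by half-relaxed limits, in the tradition of \cite{Freidlin,ES}. Its lower bound uses subsolutions on moving ellipses and the spectral estimates of \cite{BHR}. Both require a study of the minimizers of a discontinuous Lagrangian: they are shown to exist, to stay ahead of the barrier $x=\alpha t^{3/2}$, and to be regular, and they are then classified. None of these steps is needed here.

We do keep two things from those papers. The scheme of arguing by contradiction, which supplies the missing bounds on $\rho$, comes from \cite{BHR,CHMT}. The trajectory of Section~\ref{sec:trajectory}, with its two arcs and its relation to the Airy function, was discovered in \cite{CHMT}. We write it in a different parametrization and verify directly every property that we use.

The remaining tools have familiar ancestors. Supersolutions glued from exponentials are common for fronts in shifting environments; see \cite{GL} and the survey \cite{LWY}. A monotone momentum serves as the Lagrange multiplier of a path constraint in Mallein's work on branching random walks \cite{Mallein}. Averaging the logarithm of a positive solution against a weight is an idea of Nash \cite{Nash}, and it is close to the variational formula of Donsker and Varadhan \cite{DV}. The product formula for $\Ai$ has been used to prove inequalities in \cite{Salmassi}. What is new is the two-piece function of Lemma~\ref{lem:calibration}, and the reduction of both theorems to that lemma and to the estimate \eqref{eq:Idot}.

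\subsection*{Notation and conventions}

Paths are written in bold. The letter $C$ denotes a positive constant that may change from line to line and never depends on the time horizon $T$.

A solution of \eqref{eq:toads} is a nonnegative function that is classical for $t>0$, attains $f_0$ in $L^1_{\rm loc}$, and is bounded, together with $\rho$, on bounded time intervals. We use two standard facts of linear parabolic theory. First, $f>0$ for $t>0$, by the strong maximum principle. Second, by local estimates for subsolutions, $f(t,\cdot)\to0$ as $t\to0$ locally uniformly outside the closed set
\[
D=(-\infty,C_0]\times[1,1+C_0].
\]

\section{Strategy of proof}\label{sec:strategy}

\subsection*{Exponential supersolutions}

If $p$ is constant and $\dot q=-p^2$, then $\exp(t-px-q(t)\theta+\int_0^tq^2)$ solves the linearized equation exactly. To take advantage of competition behind a curve $x=\Gamma(t)$, we center the exponential at $\Gamma(t)$ and let $p$ decrease in time. This creates the error term $\dot p\,(x-\Gamma)$. Ahead of the curve the error has the good sign. In a layer behind the curve it is absorbed by $\rho\geq1/2$. Beyond that layer we switch to a second exponential, independent of $x$. Both exponents are affine in $(x,\theta)$, so no error comes from second derivatives and no singular limit has to be taken. The same pair of exponents, differentiated along a path, bounds the cost of the path from below and thereby identifies $\alpha^*$.

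\subsection*{Averaging the logarithm}

For the lower bound, we average $\log f$ over small dilations of a path that stays where $\rho<\delta$. After one integration by parts, the average is seen to grow at rate at least $1-\delta$ minus roughly the Lagrangian of the path. If the action is below $1-\delta$, the average grows linearly, and this is incompatible with $\rho<\delta$.

\subsection*{The trajectory}

The two bounds match when $p$ and $q$ are the momenta of the path. It is therefore enough to exhibit one suitable path together with its momenta. Its optimality is then a consequence of the argument.

\section{The propagation rate}\label{sec:propagation}

\subsection{The trajectory and its calibration}

The following proposition is proved by direct computation in Section~\ref{sec:trajectory}.

\begin{proposition}\label{prop:trajectory}
Equation \eqref{eq:tau} has a unique solution $\tau_0\in(0,1)$. Define $\alpha_0$ by \eqref{eq:alpha0}, and let $\Gamma(t)=\alpha_0t^{3/2}$. There are a path $(\bx_*,\btheta_*)\in\mA(\alpha_0,\btheta_*(1))$ and continuous functions $p,q$ on $(0,1]$ such that:
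\begin{enumerate}[(i)]
\item On $(0,1]$ we have $\btheta_*>0$, $p>0$ and
\begin{equation}\label{eq:hamilton}
\dot\bx_*=2\btheta_*p,\qquad\dot\btheta_*=2q,\qquad\dot q=-p^2,\qquad q(1)=0.
\end{equation}
\item $\bx_*\geq\Gamma$ on $[0,1]$, with equality on $[0,\tau_0^2]$.
\item On $(0,\tau_0^2]$, $p$ is $C^1$ and $-p/(2t)<\dot p<0$. On $[\tau_0^2,1]$, $p$ is constant.
\item $J[\bx_*,\btheta_*]=1$, $\ \int_0^1q^2=1/3$, $\ \int_0^1p\dot\Gamma=4/3$, and $p(1)\dot\Gamma(1)\leq2$.
\end{enumerate}
\end{proposition}

Let $G(t)=\int_0^tp\dot\Gamma$. By (iii), $t^{1/2}p$ is increasing, and hence so is $p\dot\Gamma$. Thus $G$ is convex, and (i) and (iv) give
\begin{equation}\label{eq:bounds}
p\leq Ct^{-1/2},\qquad0\leq q\leq C|\log t|,\qquad p\dot\Gamma\leq2,\qquad0<G(t)\leq\tfrac43t.
\end{equation}
For $0<t\leq1$, $x\in\R$ and $\theta\geq0$, define $\Psi=\max(\Psi_1,\Psi_2)$, where
\begin{align*}
\Psi_1(t,x,\theta)&=q(t)\theta-\int_0^tq^2+G(t)+p(t)\big(x-\Gamma(t)\big),\\
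\Psi_2(t,x,\theta)&=q(t)\theta-\int_0^tq^2+\tfrac14G(t).
\end{align*}
Whenever a function has a corner in time, its time derivative is taken from the left.

\begin{lemma}\label{lem:calibration}
Let $i\in\{1,2\}$. At every point where $\Psi_i=\Psi$,
\begin{equation}\label{eq:HJ}
\partial_t\Psi_i+\theta(\partial_x\Psi_i)^2+(\partial_\theta\Psi_i)^2\leq\tfrac12\1_{\{x<\Gamma(t)\}}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\Psi_1\geq\Psi_2$ exactly when $p\,(\Gamma-x)\leq3G/4$.

For $i=1$, the left side of \eqref{eq:HJ} equals $\dot p\,(x-\Gamma)$, because $\dot q=-p^2$. This is nonpositive if $x\geq\Gamma$. If $x<\Gamma$, then by (iii) and \eqref{eq:bounds},
\[
\dot p\,(x-\Gamma)\leq\frac{p\,(\Gamma-x)}{2t}\leq\frac{3G}{8t}\leq\frac12.
\]
For $i=2$, we have $p\,(\Gamma-x)\geq3G/4>0$, so $x<\Gamma$. The left side equals $\frac14p\dot\Gamma-\theta p^2$, which is at most $\frac12$ by \eqref{eq:bounds}.
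\end{proof}

We shall use the following scaling. For $\lambda>0$, the map
\begin{equation}\label{eq:scaling}
(\bx,\btheta,p,q)\mapsto(\lambda^{3/2}\bx,\lambda\btheta,\lambda^{1/2}p,\lambda q)
\end{equation}
preserves \eqref{eq:hamilton} and multiplies $J$ by $\lambda^2$.

We now prove Theorem~\ref{thm:propagation} with $\alpha_0$ in place of $\alpha^*$. The equality $\alpha^*=\alpha_0$ is proved in Section~\ref{sec:alpha}.

\subsection{Proof of the lower bound in Theorem~\ref{thm:propagation}}

\begin{proof}
Suppose that \eqref{eq:lower} fails. Then there are $0<\alpha<(1-\delta)^{3/4}\alpha_0$ and $t_1>0$ such that
\begin{equation}\label{eq:slow}
\rho(t,x)<\delta\quad\text{for } t\geq t_1 \text{ and } x\geq\alpha t^{3/2}.
\end{equation}

\noindent\textbf{Step one: choice of a path.} Let $\lambda=(\alpha/\alpha_0)^{2/3}$, so that $\lambda^2<1-\delta$. For $K\geq1$, set
\[
\bx=\lambda^{3/2}\bx_*,\qquad\btheta_K(t)=\lambda\int_0^t\min(2q,K).
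\]
Each $\btheta_K$ is concave, so $t\,\btheta_1(1)\leq\btheta_K(t)\leq\lambda Kt$, where $\btheta_1(1)>0$. Also $\dot\bx^2\leq Ct$, by Proposition~\ref{prop:trajectory}(i) and (ii). By dominated convergence, $J[\bx,\btheta_K]\to\lambda^2$ as $K\to\infty$. We may therefore fix $K$ and $\e>0$ such that
\[
r:=1-\delta-(1+\e)^3J[\bx,\btheta_K]>0.
\]
For $0\leq t\leq T$, let $\bX(t)=T^{3/2}\bx(t/T)$ and $\bTheta(t)=T\btheta_K(t/T)$. Then
\begin{equation}\label{eq:XTheta}
\alpha t^{3/2}\leq\bX(t)\leq Ct^{3/2},\qquad\frac tC\leq\bTheta(t)\leq Ct,\qquad
\int_0^T\left(\frac{\dot\bX^2}{4\bTheta}+\frac{\dot\bTheta^2}{4}\right)dt=T\,J[\bx,\btheta_K].
\end{equation}
Increasing $t_1$, independently of $T$, we may assume that $\bTheta\geq2$ on $[t_1,T]$.

\smallskip
\noindent\textbf{Step two: a differential inequality.} Fix $\phi\in C_c^\infty((1,1+\e)^2)$ with $\iint\phi^2=1$. Let $w=\log f$ and
\[
I(t)=\iint\phi(a,b)^2\,w\big(t,a\bX(t),b\bTheta(t)\big)\,da\,db,\qquad t_1\leq t\leq T.
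\]
In the integrals below, $x=a\bX$ and $\theta=b\bTheta$. In particular, $\rho<\delta$ on the support of $\phi$, by \eqref{eq:slow} and \eqref{eq:XTheta}. The equation for $w$ is
\[
w_t=\theta w_{xx}+w_{\theta\theta}+\theta w_x^2+w_\theta^2+1-\rho.
\]
We write $w_{xx}=\bX^{-1}\partial_a(w_x)$ and $w_{\theta\theta}=\bTheta^{-1}\partial_b(w_\theta)$ and integrate by parts. This gives
\begin{align*}
\dot I={}&\iint(1-\rho)\phi^2+\iint\left[\theta(\phi w_x)^2+\left(a\dot\bX\phi-\frac{2\theta\phi_a}{\bX}\right)\phi w_x\right]\\
&+\iint\left[(\phi w_\theta)^2+\left(b\dot\bTheta\phi-\frac{2\phi_b}{\bTheta}\right)\phi w_\theta\right].
\end{align*}
Completing the two squares eliminates $w$:
\[
\dot I\geq1-\delta-\iint\left[\frac1{4\theta}\left(a\dot\bX\phi-\frac{2\theta\phi_a}{\bX}\right)^2+\frac14\left(b\dot\bTheta\phi-\frac{2\phi_b}{\bTheta}\right)^2\right].
\]
Now use $(y+z)^2\leq(1+\e)y^2+(1+\e^{-1})z^2$ and $1\leq a,b\leq1+\e$. Since $\bTheta/\bX^2+1/\bTheta^2\leq C/t^2$ by \eqref{eq:XTheta}, we obtain
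\begin{equation}\label{eq:Idot}
\dot I\geq1-\delta-(1+\e)^3\left(\frac{\dot\bX^2}{4\bTheta}+\frac{\dot\bTheta^2}{4}\right)-\frac C{t^2}.
\end{equation}

\smallskip
\noindent\textbf{Step three: the contradiction.} By \eqref{eq:XTheta}, $I(t_1)$ involves only the values of $f(t_1,\cdot)$ on a compact set independent of $T$. As $f>0$, we have $I(t_1)\geq-C$. Integrating \eqref{eq:Idot} then yields $I(T)\geq rT-C$. On the other hand, $\log f\leq f$, so
\[
I(T)\leq\frac{\|\phi\|_\infty^2}{\bTheta(T)}\int_1^{1+\e}\rho\big(T,a\bX(T)\big)\,da\leq C.
\]
These two bounds are incompatible for large $T$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:propagation}}

\begin{proof}
A translation in time does not affect \eqref{eq:upper}, so we take the initial time to be $t=1$. Suppose that \eqref{eq:upper} fails. Then there are $\alpha>\alpha_0$ and $t_1>1$ such that
\begin{equation}\label{eq:fast}
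\rho(t,x)>1/2\quad\text{for } t\geq t_1\text{ and } x\leq\alpha t^{3/2}.
\end{equation}
Let $\mL=\partial_t-\theta\partial_x^2-\partial_\theta^2$ and $c(t,x)=1-\frac12\1_{\{x<\Gamma(t)\}}$. By \eqref{eq:fast}, the function $g=e^{-\min(t,t_1)/2}f$ satisfies $\mL g\leq cg$ for all $t>1$.

\smallskip
\noindent\textbf{Step one: the supersolution.} Since $G(1)-\int_0^1q^2=1$, we can fix $s<1$ so close to $1$ that
\[
r:=p(s)(\alpha-\alpha_0)s^{3/2}+G(s)-\int_0^sq^2-s>0.
\]
For $T$ large and $1\leq t\leq sT$, define
\[
W_i(t,x,\theta)=\exp\left(t-T\,\Psi_i\Big(\frac tT,\frac x{T^{3/2}},\frac\theta T\Big)\right),\qquad W=\min(W_1,W_2).
\]
Because $\Psi_i$ is affine in $(x,\theta)$, the quantity $1-\mL W_i/W_i$ is exactly the left side of \eqref{eq:HJ} at the rescaled point. Lemma~\ref{lem:calibration} therefore gives
\begin{equation}\label{eq:super}
\mL W_i\geq cW_i\quad\text{wherever }W_i=W.
\end{equation}
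In addition, $\partial_\theta W_i=-q(t/T)W_i<0$. On the set $D$, \eqref{eq:bounds} gives
\[
-\log W(1,x,\theta)\leq(1+C_0)\,q(1/T)+T\,G(1/T)+C_0T^{-1/2}p(1/T)\leq C\log T.
\]
Hence we can choose $M\leq T^C$ such that $MW(1,\cdot)>\sup_{1<t\leq2}\|f(t,\cdot)\|_\infty$ on $D$.

\smallskip
\noindent\textbf{Step two: comparison.} We claim that $g\leq MW$ for $1<t\leq sT$. This is the usual maximum principle, but we give the details since the diffusivity is unbounded. The function $\zeta=e^{7t}(1+x^2+(\theta-1)^2)$ satisfies $\mL\zeta>\zeta$, and $\zeta_\theta=0$ at $\theta=1$. Fix $\e>0$ and let $z=g-MW-\e\zeta$. Since $g$ is bounded, $z<0$ outside a compact set of $(x,\theta)$. By the choice of $M$ and the decay of $f$ outside $D$, we also have $z<0$ for $t$ close to $1$.

Suppose that $z$ vanishes somewhere. Consider a zero at the first such time, and choose $i$ with $W_i=W$ there. The function $z_i=g-MW_i-\e\zeta$ is at most $z$ and vanishes at that point, so it attains there its maximum up to that time. The point cannot lie on $\{\theta=1\}$, where $\partial_\theta z_i>0$. Hence $\mL z_i\geq0$ at that point. But \eqref{eq:super} gives
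\[
\mL z_i<c\,(g-MW_i)-\e\zeta=(c-1)\,\e\zeta\leq0,
\]
which is absurd. Thus $z<0$, and letting $\e\to0$ proves the claim.

\smallskip
\noindent\textbf{Step three: the contradiction.} At $t=sT$ and $x=\alpha t^{3/2}$, we have $W\leq W_1=e^{-rT-q(s)\theta}$. Integrating in $\theta$, and recalling that $q(s)>0$, we find
\[
\rho\big(sT,\alpha(sT)^{3/2}\big)\leq\frac{e^{t_1/2}\,T^Ce^{-rT}}{q(s)}\longrightarrow0\quad\text{as }T\to\infty.
\]
This contradicts \eqref{eq:fast}.
\end{proof}

\section{The value of $\alpha^*$ -- Theorem~\ref{thm:alpha}}\label{sec:alpha}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
\textbf{Step one: a lower bound for every path.} We show that, for all $\theta\geq0$ and all $(\bx,\btheta)\in\mA(\alpha_0,\theta)$,
\begin{equation}\label{eq:allpaths}
J[\bx,\btheta]+\frac12\int_0^1\1_{\{\bx<\Gamma\}}\,dt\geq1.
\end{equation}
We may assume that $J[\bx,\btheta]<\infty$. The function $\psi(t)=\Psi(t,\bx(t),\btheta(t))$ is the maximum of two locally absolutely continuous functions on $(0,1]$. For almost every $t$, its derivative is that of one which attains the maximum. For that index $i$, Young's inequality and Lemma~\ref{lem:calibration} give
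\[
\dot\psi=\partial_t\Psi_i+\dot\bx\,\partial_x\Psi_i+\dot\btheta\,\partial_\theta\Psi_i
\leq\frac{\dot\bx^2}{4\btheta}+\frac{\dot\btheta^2}{4}+\frac12\1_{\{\bx<\Gamma\}}.
\]
By the Cauchy--Schwarz inequality, $\btheta(t)=O(t^{1/2})$, and then $\bx(t)=O(t^{3/4})$. Hence $\psi(0^+)=0$, by \eqref{eq:bounds}. Finally, $\psi(1)\geq\Psi_1(1,\alpha_0,\theta)=\frac43-\frac13=1$. Integrating in time proves \eqref{eq:allpaths}.

\smallskip
\noindent\textbf{Step two: bounds on $\alpha_0$.} Applied to the path $(\Gamma(t),t(2-t))$, inequality \eqref{eq:allpaths} reads
\[
(3\alpha_0/4)^2\log2+\tfrac13\geq1.
\]
Since $\log2<0.7$, this forces $\alpha_0>5/4$. Next, \eqref{eq:hamilton} yields the identity
\[
\frac{\dot\bx_*^2}{4\btheta_*}+\frac{\dot\btheta_*^2}{4}
=\btheta_*(p-1)^2+\big(q-(1-t)\big)^2+\frac d{dt}\big(\bx_*+(1-t)\btheta_*\big)-(1-t)^2.
\]
As $p$ is not constant, integration gives $1>\alpha_0-\frac13$. Thus $\alpha_0<4/3$.

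\smallskip
\noindent\textbf{Step three: scaling.} Let $0<\alpha\leq4/3$ and $\lambda=(\alpha/\alpha_0)^{2/3}$. By Step two, $\lambda^2<(16/15)^{4/3}<2$. Rescaling \eqref{eq:allpaths} by \eqref{eq:scaling}, we see that every path in $\mA(\alpha,\theta)$ satisfies
\[
J[\bx,\btheta]+\int_0^1\1_{\{\bx<\alpha t^{3/2}\}}\,dt\geq J[\bx,\btheta]+\frac{\lambda^2}2\int_0^1\1_{\{\bx<\alpha t^{3/2}\}}\,dt\geq\lambda^2.
\]
Equality holds for $(\lambda^{3/2}\bx_*,\lambda\btheta_*)$, by Proposition~\ref{prop:trajectory}(ii) and (iv). The minimum over $\theta$ is therefore attained, and
\[
\min_\theta U_\alpha(\alpha,\theta)=(\alpha/\alpha_0)^{4/3}-1.
\]
By \eqref{eq:alphadef}, $\alpha^*=\alpha_0$. All the assertions of the theorem follow.
\end{proof}

\section{Construction of the trajectory -- Proposition~\ref{prop:trajectory}}\label{sec:trajectory}

\subsection{The Airy function and the contact time}

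We use the following classical facts \cite[\S\S9.2, 9.7, 9.9]{DLMF}. The function $\Ai$ is entire of order $3/2$ and solves $\Ai''=\xi\Ai$. Its zeros are all real, negative and simple, and we list them as $\Xi_0>\Xi_1>\cdots$. Hadamard's factorization theorem \cite[Chapter VIII]{Titchmarsh} then states that $\sum\Xi_n^{-2}<\infty$ and that, for some constants $c_0,c_1$,
\[
\Ai(\xi)=e^{c_0+c_1\xi}\prod_{n\geq0}(1-\xi/\Xi_n)\,e^{\xi/\Xi_n}.
\]
Set $\mE=\mR'$ and $\sigma=-\mE'$ on $(\Xi_0,\infty)$. The differential equation and the product give, respectively, the first and second expressions in
\begin{equation}\label{eq:airy}
\mE=\mR^2-\xi=\sum_{n\geq0}\frac1{(\xi-\Xi_n)^2},\qquad
\sigma=1-2\mR\mE=\sum_{n\geq0}\frac2{(\xi-\Xi_n)^3}.
\end{equation}
Hence $\mE$ and $\sigma$ are decreasing bijections from $(\Xi_0,\infty)$ onto $(0,\infty)$, and $\mE''>0$. Define also
\[
A(\tau)=\frac{V(\tau)}{(1-\tau^2)^{1/2}}=\frac1{1+\tau}\left(\frac{2+\tau}{2(1-\tau)}\right)^{1/3}.
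\]

\begin{lemma}\label{lem:contact}
Equation \eqref{eq:tau} has a unique solution $\tau_0\in(0,1)$. If $\xi_0>\Xi_0$ denotes the argument of $\mR$ in that equation, then
\begin{equation}\label{eq:matching}
\mE(\xi_0)=\tau_0A(\tau_0),\qquad\mR(\xi_0)=A(\tau_0)^2(1-\tau_0^2),\qquad\sigma(\xi_0)<1/2.
\end{equation}
\end{lemma}

\begin{proof}
A number $\tau$ solves \eqref{eq:tau} if and only if some $\xi>\Xi_0$ satisfies $\mR(\xi)=V^2$ and $\xi=V^4-\tau A$. By \eqref{eq:airy}, this means that $\mR(\xi)=V^2$ and $\mE(\xi)=\tau A$. Since $1-2\tau AV^2=(1+\tau)^{-2}$, it is also equivalent to
\[
\mE(\xi)=\tau A(\tau)\quad\text{and}\quad\sigma(\xi)=(1+\tau)^{-2}.
\]
As $\tau$ runs over $(0,1)$, the function $\tau A(\tau)$ increases from $0$ to $\infty$, and therefore so does $\sigma(\mE^{-1}(\tau A(\tau)))$. The latter meets the decreasing function $(1+\tau)^{-2}$ exactly once. It remains to bound $\sigma(\xi_0)$. At $\xi_0$,
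\[
0<\tfrac12\mE''=\mE^2-\mR\sigma=A(\tau_0)^2\left(\tau_0^2-\frac{1-\tau_0}{1+\tau_0}\right).
\]
This forces $\tau_0>1/2$, and so $\sigma(\xi_0)<4/9$.
\end{proof}

From now on we write $\tau=\tau_0$ and $A=A(\tau_0)$. We build a solution $(\bx,\btheta,p,q)$ of \eqref{eq:hamilton} for the barrier $\frac43t^{3/2}$, and rescale it at the end.

\subsection{The arc on the barrier}

For $0<t\leq\tau^2$, let $\xi(t)$ solve
\[
t\dot\xi=-\mE(\xi),\qquad\xi(\tau^2)=\xi_0.
\]
Since $\mE$ is positive and bounded on $[\xi_0,\infty)$, the solution exists on the whole interval, and $\xi\geq\xi_0$. Set
\[
\bx=\tfrac43t^{3/2},\qquad\btheta=\frac t{\mE(\xi)},\qquad p=\frac{\mE(\xi)}{t^{1/2}},\qquad q=\mR(\xi).
\]
Clearly $\dot\bx=2\btheta p$. By \eqref{eq:airy} and Lemma~\ref{lem:contact},
\[
\dot\btheta=\frac{1-\sigma}{\mE}=2q,\qquad\dot q=-\frac{\mE^2}t=-p^2,\qquad\frac{t\dot p}p=\sigma-\frac12\in\Big(-\frac12,0\Big).
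\]
In particular, $p$ is decreasing. As $t\to0$, we therefore have
\begin{equation}\label{eq:origin}
\btheta=t^{1/2}/p=O(t^{1/2}),\qquad p=O(t^{-1/2}),\qquad q=O(|\log t|),\qquad\btheta p^2=\mE(\xi)=O(1).
\end{equation}
At $t=\tau^2$, \eqref{eq:matching} gives $p=A$, $\btheta=\tau/A$ and $q=A^2(1-\tau^2)$.

\subsection{The arc ahead of the barrier}

For $\tau^2\leq t\leq1$, set
\[
p=A,\quad q=A^2(1-t),\quad\btheta=\frac\tau A+A^2\big[(1-\tau^2)^2-(1-t)^2\big],\quad\bx=\tfrac43\tau^3+2A\int_{\tau^2}^t\btheta.
\]
All four functions are continuous at $\tau^2$, and \eqref{eq:hamilton} holds on $(0,1]$. Since $A^3(1-\tau^2)^3=\frac12(2-3\tau+\tau^3)$,
\[
\bx(1)=\tfrac43\tau^3+2\tau(1-\tau^2)+\tfrac43A^3(1-\tau^2)^3=\tfrac43.
\]
Thus $\bx-\frac43t^{3/2}$ vanishes at both ends of $[\tau^2,1]$. Its derivative $h=2A\btheta-2t^{1/2}$ satisfies
\[
h(\tau^2)=0,\qquad h'(\tau^2)=\frac{1-2\sigma(\xi_0)}\tau>0,\qquad h'''<0.
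\]
The concave function $h'$ starts positive, so it changes sign at most once. Hence $h$ is first positive and changes sign at most once. It follows that $\bx\geq\frac43t^{3/2}$ on $[\tau^2,1]$.

\subsection{The action}

By \eqref{eq:hamilton}, the Lagrangian along the path equals $H=\btheta p^2+q^2$, and $\dot H=\dot\bx\dot p$. Let $m=\int_0^1H=J[\bx,\btheta]$. On both arcs, $\dot p\,(\frac32\bx-t\dot\bx)=0$. Consequently,
\[
\frac d{dt}(\btheta q)=2q^2-\btheta p^2,\qquad\frac d{dt}\Big(\tfrac32\bx p+\btheta q-tH\Big)=H.
\]
Both differentiated quantities tend to $0$ as $t\to0$, by \eqref{eq:origin}. The first identity gives $\int_0^1\btheta p^2=2\int_0^1q^2$, whence
\[
\int_0^1q^2=\frac m3,\qquad\int_0^12t^{1/2}p=\int_0^1p\,\dot\bx=2\int_0^1\btheta p^2=\frac{4m}3.
\]
Here we used that $\bx=\frac43t^{3/2}$ on $[0,\tau^2]$ and at $t=1$, and that $p$ is constant on $[\tau^2,1]$. The second identity gives
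\[
m=2A-A^2\btheta(1)=A\big[2-\tau-A^3(1-\tau^2)^2\big]=A\,\frac{2+3\tau-\tau^2}{2(1+\tau)}\geq A.
\]
Comparing with \eqref{eq:alpha0}, we see that $\alpha_0=\frac43m^{-3/4}$.

\begin{proof}[Proof of Proposition~\ref{prop:trajectory}]
The assertion on $\tau_0$ is part of Lemma~\ref{lem:contact}. Apply the scaling \eqref{eq:scaling} with $\lambda=m^{-1/2}$ to the functions just constructed. The barrier $\frac43t^{3/2}$ becomes $\Gamma$, and properties (i)--(iii) are preserved. The action and the two integrals in (iv) are divided by $m$, so they become $1$, $1/3$ and $4/3$. Finally, $p(1)\dot\Gamma(1)=2A/m\leq2$.
\end{proof}

\section{Conclusion and perspectives}

The variational problem enters the spreading theorem only through one path and its momenta. The hindering effect can be read off from them: the constraint $\bx_*\geq\Gamma$ forces $p$ to vary, and this is what gives $\alpha^*<4/3$ in Section~\ref{sec:alpha}.

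The paper \cite{CHMT} also describes the minimizers for other endpoints. That description is not needed for its main theorems, and we have not reproved it. As in \cite{CHMT}, the spreading statement is a weak one. Our argument does not decide whether all level sets of $\rho$ are asymptotic to $\alpha^*t^{3/2}$, as is conjectured there.

\end{document}
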